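\documentclass[a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{fact}{Fact}[section]
\newtheorem{theorem}[fact]{Theorem}

\newcommand{\df}[1]{\textbf{#1}}
\newcommand{\BI}{\ensuremath{\mathsf{BI}}}
\newcommand{\RA}{\ensuremath{\mathsf{RA}}}
\newcommand{\RF}{\ensuremath{\mathsf{RF}}}
\newcommand{\RP}{\ensuremath{\mathsf{RP}}}
\newcommand{\AC}{\ensuremath{\mathsf{AC}}}
\newcommand{\AU}{\ensuremath{\mathsf{AU}}}
\newcommand{\AX}{\ensuremath{\mathsf{AX}}}
\newcommand{\FX}{\ensuremath{\mathsf{FX}}}
\newcommand{\nat}{\mathsf{N}}
\newcommand{\bool}{\mathsf{2}}
\newcommand{\var}{\mathsf{V}}
\newcommand{\col}{\mathsf{C}}
\newcommand{\true}{\mathsf{true}}
\newcommand{\false}{\mathsf{false}}
\newcommand{\gap}{\mathsf{gap}}
\newcommand{\toot}{\leftrightarrow}
\newcommand{\step}[1]{\xrightarrow{#1}}

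\begin{document}
\title{Bounded or Infinite:\\ A Short Constructive Analysis of\\ S1S and B\"uchi Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Lichter and Smolka proved that seven propositions are equivalent in the
constructive type theory of Coq. Among them are the additive Ramsey theorem,
the existence of complements for B\"uchi automata, and excluded middle for S1S.
We give a short, self-contained proof of their theorem.
It adds an eighth proposition, BI: every decidable set of numbers is bounded or
infinite. Each of the seven yields BI in a few lines, and BI yields the
additive Ramsey theorem by an induction that discards one color at a time.
No semigroup computation has to be expressed in S1S, and no automata for the
merging relation are needed. The proof also identifies the strength of the
seven propositions as excluded middle for $\Sigma^0_2$ statements.
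\end{abstract}

\section{Introduction}

B\"uchi~\cite{buechi} decided S1S, the monadic second-order logic of the ordered
natural numbers, by translating formulas into automata on infinite sequences.
Negation is translated by complementing automata, and the correctness of this
step rests on a special case of Ramsey's theorem.

Lichter and Smolka~\cite{LS}, continuing Lichter's thesis~\cite{lichter},
examine this argument in constructive type theory. Their analysis ends with the
equivalence of seven propositions~\cite[Theorem~13.11]{LS}.
Three are combinatorial: the additive Ramsey theorem (\RA), the existence of
Ramseyan factorisations (\RF), and a pigeonhole principle for merging
positions~(\RP). Three concern automata: complements exist (\AC), acceptance
satisfies excluded middle (\AX), and equivalence can be tested on ultimately
periodic sequences (\AU). The last, \FX, is excluded middle for satisfaction
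in S1S.

The laborious implications in~\cite{LS} lead from \FX\ and \AX\ back to the
combinatorial propositions. There, a negative version of \RP\ is proved first.
To pass from it to \RP, products in an arbitrary finite semigroup are expressed
in S1S, and three families of automata are built for statements about merging.
A further argument leads from \RP\ to \RF, and idempotent powers lead from
\RF\ to \RA.

We replace all of this by one observation: the additive Ramsey theorem follows
directly from the proposition
\[
\BI~:=~\text{every decidable set of numbers is bounded or infinite.}
\]
Since \BI\ mentions no semigroup, it can be obtained from \FX\ with one fixed
first-order formula, and from \AX\ with one fixed two-state automaton.
The whole proof has the shape
\[
\BI~\longrightarrow~\RA~\longrightarrow~
\text{each of }\RF,\ \RP,\ \AC,\ \AX,\ \AU,\ \FX
~\longrightarrow~\BI .
\]
The middle arrow is essentially B\"uchi's argument, and we prove it in full.
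We use the standard algebraic formulation with linked pairs~\cite{PP}, which
suits the constructive setting. A single automaton construction gives both
complement and intersection, and neither an emptiness test nor an intermediate
logic is needed.

Our proof of $\BI\to\RA$ is closest to a proof by Das~\cite[Appendix~B]{das} in
classical second-order arithmetic. Das argues by induction on the size of the
semigroup, discards colors that occur only finitely often, and then works with
left cancellation. We also discard colors, but we first pass to positions that
have the same color as seen from a fixed position. A single equation then
suffices. This equation expresses the familiar fact that positions stay merged
once they have merged, on which the textbook proof without Ramsey's theorem is
based (see~\cite{TV} for an account). Greedy selection of pairs of a recurring
color appears in Ko{\l}odziejczyk et al.~\cite[Lemma~4.3]{KMPS}.

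The second level of the arithmetical hierarchy has been connected with \RA\
before. Over the classical theory $\mathsf{RCA}_0$, \RA\ is equivalent to
$\Sigma^0_2$-induction~\cite{KMPS}. Pauly, Pradic, and Sold\`a~\cite{PPS} show
that its Weihrauch degree is $\mathsf{TC}_{\mathbb N}^*\times(\mathsf{LPO}')^*$,
where $\mathsf{LPO}'$ amounts to deciding whether a set is finite.
To our knowledge, the constructive equivalence of \RA\ and \BI\ has not been
stated.

\paragraph{Organisation of the paper}
After the preliminaries we define the combinatorial propositions and prove that
\BI\ implies \RA. We then turn to automata and formulas and derive the four
propositions about them from \RA. Finally we return from each proposition to
\BI\ and obtain the main result, Theorem~\ref{main}.

\paragraph{Scope}
The seven propositions are those of~\cite{LS}, but no result of that paper is
used. Its additional results on decidability and on ultimately periodic
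semantics are not treated here. Our proofs have not been machine-checked.

\section{Preliminaries}

We work in Coq's type theory without axioms. Proofs of disjunctions and
existential statements are eliminated only while proving propositions.
A predicate $P$ \df{satisfies XM} if $Pa\lor\neg Pa$ for all $a$, and it is
\df{decidable} if it is computed by a boolean function.
A \df{finite type} has decidable equality and a list of its elements.
Finite types are closed under sums, products, and power sets, and decidability
is preserved by quantifiers over finite types and by bounded quantifiers over
numbers.

A \df{sequence} over $\Sigma$ is a function $\nat\to\Sigma$.
A \df{set} of numbers is always a sequence $\beta$ over the booleans $\bool$,
with $n\in\beta$ meaning $\beta n=\true$. It is \df{infinite} if for every $k$
it has an element $n\ge k$. It is \df{bounded by $k$} if it has no element
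$n\ge k$, and \df{bounded} if it is bounded by some $k$. In these terms:
\begin{itemize}
\item[\BI] $:=$ Every set is bounded or infinite.
\end{itemize}

From a proof that a set has an element one can compute its least element.
This is a theorem of the type theory, available in the module
\texttt{ConstructiveEpsilon} of Coq's standard library.
Hence every infinite set has a strictly increasing enumeration.
Conversely, the range of a strictly increasing function $f$ is an infinite set,
because $fm=n$ implies $m\le n$.

\df{Strings} are nonempty, and $\Sigma^+$ is the type of strings over $\Sigma$.
For $i<j$ we write $\sigma_i^j$ for the string $(\sigma i)\cdots(\sigma(j-1))$;
for $i\ge j$ its value is irrelevant.
A \df{UP sequence} is a sequence $xy^\omega=xyyy\cdots$ given by two strings.
A \df{factorisation} of $\sigma$ is given by a strictly increasing function $f$
with $f0>0$, whose values are the \df{cut points}. Its \df{factors} are
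$\sigma_0^{f0},\sigma_{f0}^{f1},\sigma_{f1}^{f2},\dots$
(In~\cite{LS} a factorisation is the sequence of its factors. The cut points
are recovered by adding up lengths.)

\section{Ramseyan Properties}

Let $(\Gamma,+)$ be a finite semigroup, not necessarily commutative.
Its elements are called \df{colors}, and
$\col(a_0\cdots a_n):=a_0+\dots+a_n$ is the color of a string over $\Gamma$.
A function $\gamma:\nat\to\nat\to\Gamma$ is an \df{additive coloring} if
$\gamma ij+\gamma jk=\gamma ik$ whenever $i<j<k$. A set $H$ is
\df{homogeneous} for $\gamma$ if there is a color $c$ with $\gamma ij=c$ for
all $i<j$ in $H$. Positions $i$ and $j$ of a sequence $\sigma$ over $\Gamma$
\df{merge} if $\col(\sigma_i^k)=\col(\sigma_j^k)$ for some $k>i,j$.
The following propositions quantify over all finite semigroups $\Gamma$.
\begin{itemize}
\item[\RA] $:=$ Every additive coloring into $\Gamma$ has an infinite
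  homogeneous set.
\item[\RF] $:=$ Every sequence over $\Gamma$ has a factorisation in which all
  factors after the first have the same color.
\item[\RP] $:=$ Every sequence over $\Gamma$ has a position that merges with
  infinitely many positions.
\end{itemize}
As for sets, ``infinitely many'' means that there is one beyond every number.

A \df{morphism} is a function $h:\Sigma^+\to\Gamma$ with $h(xy)=hx+hy$, where
$\Sigma$ is a finite type and $\Gamma$ a finite semigroup.
A \df{kind} is a pair $(c,d)$ of colors with $c+d=c$ and $d+d=d$, also known as
a linked pair. A sequence $\sigma$ \df{has $h$-kind $(c,d)$} if $(c,d)$ is a
kind and $\sigma$ has a factorisation $f$ such that $h$ maps the first factor
to $c$ and all others to $d$. In this case
\begin{equation}\label{eq-kind}
h(\sigma_0^{fm})=c\quad\text{and}\quad h(\sigma_{fm}^{fn})=d
\qquad\text{for all }m<n .
\end{equation}

\begin{fact}\label{has-kind}
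Assume \RA\ and let $h$ be a morphism. Then every sequence has an $h$-kind.
\end{fact}
\begin{proof}
Let $g$ enumerate an infinite homogeneous set, of color $d$, for the additive
coloring $\lambda ij.\,h(\sigma_i^j)$. Additivity at $g0<g1<g2$ gives $d+d=d$.
Hence $c:=h(\sigma_0^{g2})=h(\sigma_0^{g1})+d$ satisfies $c+d=c$.
Cut $\sigma$ at $g2,g3,\dots$
\end{proof}

\begin{fact}\label{ra-rf-rp}
\RA\ implies \RF\ and \RP.
\end{fact}
\begin{proof}
Apply Fact~\ref{has-kind} to the morphism $\col$. The factorisation is as
required by \RF. By~\eqref{eq-kind}, all its cut points merge with the first one.
\end{proof}

\section{BI implies RA}

The idea is to choose a color $c$ such that two pairs of color $c$ can always
be linked by a third. Either pairs of color $c$ keep appearing, and we are
done, or they stop, and one color is gone.

\begin{theorem}\label{bi-ra}
\BI\ implies \RA.
\end{theorem}
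\begin{proof}
Let $\gamma$ be an additive coloring into $\Gamma$. Let $S\subseteq\Gamma$, and
let $H$ be an infinite set with $\gamma ij\in S$ for all $i<j$ in $H$.
We show by induction on $|S|$ that $\gamma$ has an infinite homogeneous set.
The theorem is the case $S=\Gamma$, $H=\nat$.

Fix $i\in H$ and apply \BI\ to each of the finitely many sets
\[
H_c~:=~\{\,j\in H\mid j>i\land\gamma ij=c\,\}\qquad(c\in S).
\]
If all of them were bounded, $H$ would be bounded. So some $H_c$ is infinite.
Call $(j,k)$ a \df{$c$-pair} if $j<k$ are in $H_c$ and $\gamma jk=c$.
If $(j,k)$ is a $c$-pair and $l>k$ is in $H_c$, then
\begin{equation}\label{eq-key}
\gamma jl~=~\gamma jk+\gamma kl~=~\gamma ik+\gamma kl~=~\gamma il~=~c .
\end{equation}
We select disjoint $c$-pairs greedily and collect their right ends in a set $K$:
\[
k\in K~:\toot~\text{there is a $c$-pair $(j,k)$ such that no $m$ with
$j\le m<k$ is in $K$.}
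\]
This defines a boolean sequence by course-of-values recursion, since all
quantifiers are bounded by $k$. Apply \BI\ to $K$.

Suppose $K$ is bounded by $b$. Then there is no $c$-pair $(j,k)$ with $j\ge b$,
as it would put $k$ into $K$. So the inductive hypothesis applies to
$S\setminus\{c\}$ and the infinite set $\{\,j\in H_c\mid j\ge b\,\}$.

Suppose $K$ is infinite, with enumeration $k_0<k_1<\cdots$. Let $j_n$ be the
least $j$ witnessing $k_n\in K$. The definition of $K$ forces $k_n<j_{n+1}$, so
$j_0<k_0<j_1<k_1<\cdots$. By~\eqref{eq-key} we have $\gamma j_mj_n=c$ for all
$m<n$. Thus $\{j_0,j_1,\dots\}$ is infinite and homogeneous.
\end{proof}

\section{B\"uchi Automata}

An \df{NFA} $A$ over a finite type $\Sigma$ consists of a finite type $Q$ of
states, a decidable transition relation $p\step aq$, and decidable predicates
for initial and accepting states. A \df{run} on $\sigma$ is a sequence $\rho$
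over $Q$ such that $\rho0$ is initial and $\rho n\step{\sigma n}\rho(n+1)$ for
all $n$. It is \df{accepting} if the set of positions at which it is in an
accepting state is infinite. We write $\sigma\models A$, and say that $A$
accepts $\sigma$, if $A$ has an accepting run on $\sigma$. This depends only on
the values of $\sigma$, so we will not need function extensionality.

We call a predicate $P$ on sequences over $\Sigma$ \df{recognisable} if there
are a morphism $h$ and a decidable set $F$ of kinds such that
\[
P\sigma~\toot~(c,d)\in F\qquad\text{whenever $\sigma$ has $h$-kind $(c,d)$.}
\]
The three facts of this section need no assumption.

\begin{fact}\label{boolean}
Recognisable predicates are closed under $\neg$, $\land$, and $\to$.
\end{fact}
\begin{proof}
For negation take the kinds not in $F$. Let $P_1$ and $P_2$ be recognised by
$h_1,F_1$ and $h_2,F_2$, and put $hx:=(h_1x,h_2x)$. A sequence of $h$-kind
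$((c_1,c_2),(d_1,d_2))$ has $h_1$-kind $(c_1,d_1)$ and $h_2$-kind $(c_2,d_2)$.
So it suffices to combine the tests $(c_1,d_1)\in F_1$ and $(c_2,d_2)\in F_2$
with the given connective.
\end{proof}

\begin{fact}\label{nfa-rec}
For every NFA $A$, the predicate $\lambda\sigma.\,\sigma\models A$ is
recognisable.
\end{fact}
\begin{proof}
We use B\"uchi's semigroup. Colors are pairs of relations on $Q$, with
\[
(R,R')+(S,S')~:=~(RS,\;R'S\cup RS'),
\]
where juxtaposition is composition. Both bracketings of a triple sum give
$(RST,\,R'ST\cup RS'T\cup RST')$. Let $hx:=(R,R')$, where $pRq$ says that $A$
has a path on $x$ from $p$ to $q$, and $pR'q$ says that some such path is in an
accepting state before its last position. Both are decided by finite search.
Splitting and joining paths shows that $h$ is a morphism. Let $F$ consist of
the kinds $((R,R'),(S,S'))$ such that $pRq$ and $qS'q$ for some initial state
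$p$ and some state $q$.

Let $\sigma$ have the $h$-kind $((R,R'),(S,S'))$, with cut points $f$.
Suppose this kind is in $F$. By finite search we compute a path from $p$ to $q$
on the first factor, and on every later factor a path from $q$ to $q$ through
an accepting state. Together they form an accepting run.

Conversely, let $\rho$ be an accepting run. Choose $|Q|+1$ cut points such that
between any two consecutive ones $\rho$ visits an accepting state (left end
included, right end excluded). At two of them, say $fm<fn$, the run is in the
same state $q$. By~\eqref{eq-kind} we have $(\rho0)Rq$ and $qS'q$.
\end{proof}

\begin{fact}\label{kind-nfa}
Let $h$ be a morphism and $F$ a decidable set of kinds. Some NFA accepts
exactly the sequences that have an $h$-kind in $F$.
\end{fact}
\begin{proof}
States are triples $(d,e,t):\Gamma\times\Gamma\times\bool$. The color $e$
predicts the value of $h$ on the rest of the current factor, and $t$ marks cut
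points. The initial states are $(d,c,\false)$ for $(c,d)\in F$, and the
accepting states are those with $t=\true$. For all $a,d,e,t$ there are
transitions
\[
(d,\,ha+e,\,t)\step a(d,e,\false)
\qquad\text{and}\qquad
(d,\,ha,\,t)\step a(d,d,\true).
\]
Given cut points, write $n'$ for the least cut point greater than $n$.

Let $\sigma$ have kind $(c,d)\in F$. At position $n$ take the state
$(d,h(\sigma_n^{n'}),t)$, where $t$ says whether $n$ is a cut point.
This is an accepting run. It uses the first transition if $n+1<n'$ and the
second if $n+1=n'$.

Conversely, take an accepting run on $\sigma$ starting in $(d,c,\false)$, and
cut $\sigma$ at its accepting positions. Downward induction within each factor
shows that the second component at position $n$ is $h(\sigma_n^{n'})$.
This component is $c$ at position $0$ and $d$ at every cut point.
So $\sigma$ has kind $(c,d)\in F$.
\end{proof}

\section{RA implies AC, AX, and AU}

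The following propositions quantify over all finite alphabets.
\begin{itemize}
\item[\AC] $:=$ For every NFA $A$ there is an NFA $A'$ such that every $\sigma$
  satisfies both $\sigma\models A\lor\sigma\models A'$ and
  $\neg(\sigma\models A\land\sigma\models A')$.
\item[\AX] $:=$ For every NFA $A$, the predicate
  $\lambda\sigma.\,\sigma\models A$ satisfies XM.
\item[\AU] $:=$ NFAs that accept the same UP sequences accept the same
  sequences.
\end{itemize}

\begin{fact}\label{rec}
Assume \RA\ and let $P$ be recognisable.
\begin{enumerate}
\item $P$ satisfies XM.
\item Some NFA accepts exactly the sequences satisfying $P$.
\item If $P$ holds for all UP sequences, then it holds for all sequences.
\end{enumerate}
\end{fact}
\begin{proof}
Let $h$ and $F$ recognise $P$. By Fact~\ref{has-kind}, a given sequence
$\sigma$ has an $h$-kind $(c,d)$, and $P\sigma$ is equivalent to the decidable
statement $(c,d)\in F$. This gives (1), and with Fact~\ref{kind-nfa} it gives
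(2). For (3), let $x$ and $y$ be the first two factors of $\sigma$. Then
$xy^\omega$ also has kind $(c,d)$, so $P(xy^\omega)$ implies $P\sigma$.
\end{proof}

\begin{fact}\label{ra-aut}
\RA\ implies \AC, \AX, and \AU.
\end{fact}
\begin{proof}
By Facts~\ref{nfa-rec} and~\ref{boolean}, the predicates $\sigma\models A$,
$\sigma\not\models A$, and $\sigma\models A\to\sigma\models B$ are recognisable.
Fact~\ref{rec}\,(1) for the first gives \AX. Fact~\ref{rec}\,(2) for the second
gives an NFA $A'$, which by \AX\ is as required by \AC. Fact~\ref{rec}\,(3) for
the third, also used with $A$ and $B$ exchanged, gives \AU.
\end{proof}

\section{RA implies FX}

Let $\var_1$ and $\var_2$ be finite types of variables. The \df{formulas} of
S1S are
\[
\varphi,\psi~::=~x<y\mid x\in X\mid\varphi\land\psi\mid\neg\varphi\mid
\exists x.\varphi\mid\exists X.\varphi\qquad(x,y:\var_1,\ X:\var_2).
\]
An \df{interpretation} $I$ assigns numbers to the variables in $\var_1$ and
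sets to those in $\var_2$. Satisfaction $I\models\varphi$ reads each connective
and quantifier as its counterpart in the type theory.
\begin{itemize}
\item[\FX] $:=$ For all $\var_1$, $\var_2$, $I$, and $\varphi$, we have
  $I\models\varphi\lor I\not\models\varphi$.
\end{itemize}
The \df{code} of $I$ is the sequence $\hat I$ over $2^{\var_1+\var_2}$ with
$\hat In:=\{x\mid Ix=n\}\cup\{X\mid n\in IX\}$. For a letter $a$ and a variable
$v$ we put $a[v:=\true]:=a\cup\{v\}$ and $a[v:=\false]:=a\setminus\{v\}$.

\begin{fact}\label{translation}
Assume \RA. For every formula $\varphi$ there is an NFA $A$ such that
$I\models\varphi\toot\hat I\models A$ for all $I$.
\end{fact}
\begin{proof}
By induction on $\varphi$.

\emph{Atoms.} All states have loops on all letters, the first state is initial,
and the last is accepting. For $x\in X$ take states $0,1$ with $0\step a1$ if
$x,X\in a$. For $x<y$ take states $0,1,2$ with $0\step a1$ if $x\in a$, and
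$1\step a2$ if $y\in a$.

\emph{Negation and conjunction.} Use Facts~\ref{nfa-rec}, \ref{boolean},
and~\ref{rec}\,(2).

\emph{$\exists X.\varphi$.} Let $A$ be an NFA for $\varphi$. Obtain $B$ from
$A$ by allowing $p\step aq$ whenever $A$ has a transition from $p$ to $q$ on
$a[X:=t]$ for some boolean $t$. An accepting run of $A$ on the code of
$I[X:=\beta]$ is an accepting run of $B$ on $\hat I$. Conversely, let $\rho$ be
an accepting run of $B$ on $\hat I$. Put $n$ into $\beta$ if and only if $A$
has a transition from $\rho n$ to $\rho(n+1)$ on $(\hat In)[X:=\true]$.
Then $\rho$ is an accepting run of $A$ on the code of $I[X:=\beta]$.

\emph{$\exists x.\varphi$.} Let $A$ be an NFA for $\varphi$. Let $B$ have two
copies of the states of $A$, with the initial states in the first copy and the
accepting states in the second. On a letter $a$, it follows the transitions of
$A$ on $a[x:=\false]$ within either copy, and those on $a[x:=\true]$ from the
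first copy to the second. An accepting run of $B$ changes copies at exactly one
position. The accepting runs of $B$ on $\hat I$ that change at position $m$
are, up to the labelling of copies, the accepting runs of $A$ on the code of
$I[x:=m]$.
\end{proof}

\begin{fact}\label{ra-fx}
\RA\ implies \FX.
\end{fact}
\begin{proof}
Combine Fact~\ref{translation} with \AX, which holds by Fact~\ref{ra-aut}.
\end{proof}

\section{Necessity of BI}

It remains to derive \BI\ from each of the propositions. Constructively, a set
that is not bounded need not be infinite. To get around this we use, for a set
$\beta$ and a number $k$, the set
\[
\gap_k\beta~:=~\{\,n\mid\beta\text{ has no element $m$ with }k\le m\le n\,\}.
\]

\begin{fact}\label{gap}
\leavevmode
\begin{enumerate}
\item If some number is not in $\gap_k\beta$, then $\beta$ has an element
  $m\ge k$.
\item If $\gap_k\beta$ is not bounded, then $\beta$ is bounded by $k$.
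\item If boundedness of sets satisfies XM, then \BI\ holds.
\end{enumerate}
\end{fact}
\begin{proof}
Claim (1) follows by bounded search. For (2), an element $m\ge k$ of $\beta$
would be a bound for $\gap_k\beta$. For (3), we may assume that $\beta$ is not
bounded. Let $k$ be given. By the assumption and (2), $\gap_k\beta$ is bounded.
So $\beta$ has an element $m\ge k$ by (1).
\end{proof}

\begin{fact}\label{logic-bi}
Each of \FX, \AX, \AC, and \AU\ implies \BI.
\end{fact}
\begin{proof}
The formula $\exists x.\,\neg\exists y.\,x<y\land y\in X$ says that $X$ is
bounded. So \FX\ implies \BI\ by Fact~\ref{gap}\,(3).

Let $A$ be the NFA over $\bool$ with initial state $p$, accepting state $q$,
and transitions $p\step ap$ and $p\step aq$ for both letters $a$, as well as
$q\step{\false}q$. It accepts exactly the bounded sets. So \AX\ implies \BI\ by
Fact~\ref{gap}\,(3). Clearly \AC\ implies \AX.

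Let $B$ be the NFA with states $\false$ (initial) and $\true$ (accepting) that
moves to state $a$ on reading $a$. It accepts exactly the infinite sets. Hence
the disjoint union of $A$ and $B$ accepts exactly the sets that are bounded or
infinite. It accepts every $xy^\omega$, which is infinite if $\true$ occurs in
$y$ and bounded otherwise. Comparing it by \AU\ with the one-state NFA that
accepts everything gives \BI.
\end{proof}

The next proof uses the semigroups $(\bool,\lor)$ and $(\bool,\lambda ab.a)$.
Using the second as a pigeonhole principle is an idea from~\cite{LS}, where
sequences like $\gap_k\beta$ also serve to derive Markov's principle.

\begin{fact}\label{ramsey-bi}
Each of \RF\ and \RP\ implies \BI.
\end{fact}
\begin{proof}
Regard a set $\beta$ as a sequence over $(\bool,\lor)$, so that a string has
color $\true$ if and only if it contains $\true$.

Assume \RF. If the factors after the first have color $\true$, then $\beta$ is
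infinite. Otherwise $\beta$ is bounded by the first cut point.

Assume \RP, and let $i$ merge with infinitely many positions in $\beta$.
Apply \RP\ again, to $\gap_i\beta$ as a sequence over $(\bool,\lambda ab.a)$.
Here the color of a string is its first letter, so merging positions carry the
same letter. Thus $\gap_i\beta$ takes some value infinitely often.
If this value is $\true$, then $\beta$ is bounded by Fact~\ref{gap}\,(2).
If it is $\false$, then $\beta$ has an element $m\ge i$ by Fact~\ref{gap}\,(1),
and we show that $\beta$ is infinite. Given $n$, choose $j\ge\max(m,n)$ and
$k>j$ with $\col(\beta_i^k)=\col(\beta_j^k)$. The left side is $\true$ since
$i\le m<k$. So $\beta$ has an element that is at least $j\ge n$.
\end{proof}

\begin{theorem}\label{main}
The propositions \FX, \AX, \AC, \AU, \RF, \RA, \RP, and \BI\ are all equivalent.
\end{theorem}
\begin{proof}
\BI\ implies \RA\ by Theorem~\ref{bi-ra}. \RA\ implies the other six by
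Facts~\ref{ra-rf-rp}, \ref{ra-aut}, and~\ref{ra-fx}. Each of these implies \BI\
by Facts~\ref{logic-bi} and~\ref{ramsey-bi}.
\end{proof}

\section{Final Remarks}

We have reproved the theorem of Lichter and Smolka by passing through \BI.
The proof shows slightly more than was asked. Excluded middle for all of S1S,
with any nesting of set quantifiers, follows from excluded middle for the
single formula ``$X$ is bounded''. Likewise, \AX\ follows from its instance for
one automaton with two states, and \RF\ follows from its instance for the
semigroup $(\bool,\lor)$.

\BI\ is a form of excluded middle for $\Sigma^0_2$ statements, a principle from
the hierarchy of Akama et al.~\cite{ABHK}, here with arbitrary decidable
predicates as parameters. We include the routine argument.

\begin{fact}
\BI\ holds if and only if $\exists m\forall n.\,pmn$ satisfies XM for every
decidable binary predicate $p$ on numbers.
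\end{fact}
\begin{proof}
Boundedness has this form, so one direction is Fact~\ref{gap}\,(3).
For the other, let $s_0:=0$, and let $s_{t+1}:=s_t+1$ if $\neg p\,s_t\,n$ for
some $n\le t$, and $s_{t+1}:=s_t$ otherwise. Apply \BI\ to
$\{\,t\mid s_t<s_{t+1}\,\}$. If this set is bounded, then $s$ has a final value
$m$, and $\forall n.\,pmn$. If it is infinite, then $s$ reaches and leaves
every $m$, which refutes $\exists m\forall n.\,pmn$.
\end{proof}

This may be compared with the result of Berardi and Steila~\cite{BS} that, over
Heyting arithmetic, Ramsey's theorem for recursive two-colorings of pairs is
equivalent to $\Sigma^0_3$-LLPO. Lichter and Smolka expect that \RF\ does not
imply full excluded middle. By Theorem~\ref{main}, this is exactly the question
whether $\Sigma^0_2$ excluded middle is weaker than full excluded middle in
Coq's type theory, which we do not address here.

\end{document}
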